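\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{dummy}{}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbeta}{\vec{\beta}}
\newcommand{\Ze}{Z^{\epsilon}}
\newcommand{\Xe}{X^{\epsilon}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

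\title[GLSM wall-crossing via the divisor equation]{Wall-crossing in the gauged linear sigma model via the divisor equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the all-genus wall-crossing formula of Clader--Janda--Ruan and Zhou for the gauged linear sigma model of a complete intersection in weighted projective space. The two sides of the formula satisfy the same divisor equation, and we show that a solution of this equation is determined by its restriction to the locus without basepoints. One argument covers both phases, every genus, any number of markings, and all walls at once.
\end{abstract}

\maketitle

\section{Introduction}

Fan, Jarvis, and Ruan \cite{FJR} turned Witten's gauged linear sigma model (GLSM) into a curve-counting theory. For a complete intersection $Y$ in weighted projective space the theory has a geometric phase, which counts quasimaps to $Y$, and a Landau--Ginzburg phase. Each phase depends on a stability parameter $\epsilon>0$. For large $\epsilon$ the curves may have rational tails but no basepoints, and as $\epsilon$ decreases, tails are traded for basepoints. Ciocan-Fontanine and Kim predicted that the resulting change in the virtual cycle is governed by the $I$-function, and they proved this for complete intersections in projective space \cite{CFKMirror}. The formula for both phases of the GLSM is the main theorem of Clader, Janda, and Ruan \cite{CJR}, completed by Zhou in an appendix to that paper. Our purpose is to give a simpler proof.

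\subsection{Statement of results}

Let $Y\subset\P(w_1,\ldots,w_M)$ be a nonsingular complete intersection of degrees $d_1,\ldots,d_N$, with $w_i\mid d_j$ for all $i,j$. Fix a phase $\theta\in\{+,-\}$. If $\theta=-$, assume that all $d_j$ equal a single number $d$; this is the ``good lift'' hypothesis of \cite{CJR}. Write $\Ze_{g,n,\beta}$ for the moduli space of $\epsilon$-stable quasimaps in the chosen phase.

\begin{theorem}[{\cite[Theorem 1.2]{CJR}}; see Theorem~\ref{thm:main}]
\label{thm:1}
For all $g,n\geq0$ and all compact-type insertions $\alpha_1,\ldots,\alpha_n$,
\begin{multline*}
\sum_\beta q^\beta\prod_{a=1}^n\ev_a^*(\alpha_a)\cap[\Ze_{g,n,\beta}]^\vir\\
=\sum_{\beta_0,\ldots,\beta_k}\frac{q^{\beta_0+\cdots+\beta_k}}{k!}\,b_{\bbeta*}c_*\left(\prod_{a=1}^n\ev_a^*(\alpha_a)\prod_{i=1}^k\ev_{n+i}^*\big(\mu^\epsilon_{\beta_i}(-\psi_{n+i})\big)\cap[Z^\infty_{g,n+k,\beta_0}]^\vir\right).
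\end{multline*}
\end{theorem}

Here $c$ contracts rational tails, $b_{\bbeta}$ turns markings into basepoints, and the $\mu^\epsilon_\gamma$ are truncated coefficients of the $I$-function.

The proof in \cite{CJR}, which builds on \cite{CJRQ}, localizes on a twisted graph space. It requires a twisted form of the theorem for every decorated dual graph, three nested inductions, and a computation in the equivariant theory of $\P^1$. It also takes the genus-zero theorem \cite{CFKZero, CR} as input. The case $n=0$ is then deduced by a second localization, on a much smaller ``master space'' that records one extra point of the curve and a tangent vector there.

That master space goes back to Zhou's treatment of the Landau--Ginzburg phase of Fermat hypersurfaces \cite{ZLG}, where the basepoints form a divisor and can be labeled and moved one at a time. In general the number of basepoints jumps, and they have no such labeling. Zhou's later proof for quasimaps to arbitrary GIT quotients \cite{ZGIT} overcomes this by repeatedly blowing up the stack of curves to ``entangle'' the tails, and then accounting for the effect of the blowups on the boundary divisors. For the target $\P^N$, Stephens \cite{St} has recently constructed an Artin stack on each wall, as the basis for an approach by non-abelian localization.

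We show that the small master space already proves the whole theorem. Localization on it yields a divisor equation for the cycles $[\Ze_{g,n,\beta}]^\vir$, with correction terms of lower degree. By the ordinary divisor equation, the right-hand side of Theorem~\ref{thm:1} satisfies the same equation. The two sides clearly agree where there are no basepoints, so it remains to prove the following.

\begin{theorem}[See Theorem~\ref{thm:unique}]
\label{thm:2}
A solution of the corrected divisor equation is determined by its restriction to the locus of quasimaps without basepoints.
\end{theorem}

The reason is a count of points. The divisor equation says that a curve of degree $\beta$ meets a hyperplane in $\beta$ points. If there is a basepoint, then the underlying map has smaller degree, and there is no room for $\beta$ distinct markings on a general hyperplane. Making this precise takes only Bertini's theorem and first Chern classes.

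Theorem~\ref{thm:2} is the new ingredient; we have not found it in the literature. The master space is Zhou's, and he credits the underlying idea to Thaddeus. His appendix to \cite{CJR} derives the corrected divisor equation and compares it with the ordinary one, in the case where $\theta=-$, $n=0$, and the class $\lambda$ below is zero. For later uses of the construction by Pinharry and by Guo--Zhang--Zhou, see \cite{GZZ}. We prove everything we need about it, in both phases. Two ideas in the proof of Theorem~\ref{thm:2} are borrowed from elsewhere. Marking the preimage of a hyperplane is familiar from \cite{FP, CM}, and multiplying classes that vanish on the members of an open cover is the classical cup-length argument of Lusternik and Schnirelmann.

\subsection{Plan of the paper}

Section~\ref{sec:defs} fixes notation and lists the foundational results that we use. In Section~\ref{sec:statements}, we state the divisor equation and reduce Theorem~\ref{thm:1} to two assertions: the virtual cycles solve the equation, and solutions are unique. The first is proved in Section~\ref{sec:master} and the second in Section~\ref{sec:proof}. These two sections are independent of each other.

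\section{Definitions and setup}
\label{sec:defs}

We work over $\C$, and Chow groups have rational coefficients. Orbifold curves have balanced nodes, and their markings are gerbes with no chosen section. Nodes and markings are called \emph{special} points.

\subsection{Moduli space}

Let $(C;q_1,\ldots,q_n)$ be a prestable orbifold curve of genus $g$ with coarse curve $|C|$. Put $\Sigma=q_1+\cdots+q_n$ and $\omega_{\log}=\omega_C(\Sigma)$. To a line bundle $L$ on $C$ we attach the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \theta=+ & \theta=-\\ \hline
U & \bigoplus_i L^{w_i} & (L^{-d}\otimes\omega_{\log})^{\oplus N}\\
V & \bigoplus_j L^{-d_j}\otimes\omega_{\log}(-\Sigma) & \bigoplus_i L^{w_i}(-\Sigma)\\
\kappa & \operatorname{lcm}(w_1,\ldots,w_M) & 1\\
P & L^{\kappa} & L^{-d}\otimes\omega_{\log}\\
u & (x_1^{\kappa/w_1},\ldots,x_M^{\kappa/w_M}) & (p_1,\ldots,p_N)\\
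\bP & \P^{M-1} & \P^{N-1}
\end{array}
\]
Here $s=(\vec x,\vec p)$ is a section of $U\oplus V$, with $x_i$ in the summand indexed by $i$ and the $p_j$ in the others. Thus $u$ is a tuple of sections of $P$. Its common zeros are the \emph{basepoints}.

\begin{definition}
A \emph{prestable quasimap} is a tuple $\xi=(C;q_1,\ldots,q_n;L;s)$ such that the isotropy groups of $C$ act faithfully on $L$, and the basepoints are finite in number and not special. The \emph{degree} of a subcurve $C'$ is $\deg(P|_{C'})/\kappa$, and the \emph{order} of a basepoint $q$ is $\operatorname{ord}_q(u)/\kappa$. We call $\xi$ \emph{$\epsilon$-stable} if all basepoints have order at most $1/\epsilon$ and $P^{\epsilon/\kappa}\otimes\omega_{\log}$ is ample.
\end{definition}

For $\theta=+$, the order takes the weights into account, as in orbifold quasimap theory \cite{CCK}. The symbol $\infty$ stands for any $\epsilon>2\kappa$. The pair $(P,u)$ descends to $|C|$, where it is an ordinary quasimap to $\bP$, and stability depends only on this underlying quasimap.

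Let $\Xe_{g,n,\beta}$ be the stack of $\epsilon$-stable quasimaps of degree $\beta$; it is denoted $X^{\epsilon,\mathrm{ct}}_{g,n,\beta}$ in \cite{CJR}. Let $F_1,\ldots,F_N$ be the equations of $Y$. We say that $\xi$ is a quasimap \emph{to $Z$} if the $V$-component of $s$ and all $F_j(\vec x)$ vanish. These form a closed substack $\Ze_{g,n,\beta}$, which is a proper Deligne--Mumford stack \cite{FJR, CCK}. It is empty outside the \emph{stable range}
\begin{equation}
\label{eq:range}
2g-2+n+\epsilon\beta>0,
\end{equation}
and we assume \eqref{eq:range} from now on. We write $\cC_{n,\beta}\to\Ze_{g,n,\beta}$ for the universal coarse curve, $\psi_i$ for the cotangent class of $|C|$ at $q_i$, and $H_i=c_1(P|_{q_i})/\kappa$.

\subsection{Virtual cycle}

Let $\fD_{g,n,\beta}$ be the smooth Artin stack of the data $(C;q_1,\ldots,q_n;L)$. Relative to it, $\Xe_{g,n,\beta}$ has the perfect obstruction theory $(R\pi_*(U\oplus V))^\vee$. The superpotential $W=\sum_jp_jF_j(\vec x)$ gives an element
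\begin{equation}
\label{eq:cosection}
dW(s)\in H^0\big(C,(U\oplus V)^\vee\otimes\omega_C\big)=H^1(C,U\oplus V)^\vee.
\end{equation}
This cosection descends to the absolute obstruction sheaf and is surjective off $\Ze_{g,n,\beta}$. Cosection localization \cite{KL} then defines $[\Ze_{g,n,\beta}]^\vir$; see \cite{CL, FJR} and \cite[Section 2.5]{CJR}. Stability plays no part in constructing the obstruction theory or the cosection. The same recipe therefore applies to any open Deligne--Mumford substack of a smooth base change of the stack of prestable quasimaps.

We use two general properties of cosection-localized cycles.
\begin{itemize}
\item \emph{Flat pullback} (a case of \cite[Theorem 2.6]{CKL}). Let $\fD'\to\fD$ be a flat morphism of Deligne--Mumford type between smooth stacks. Suppose that $X$ has a perfect obstruction theory relative to $\fD$ and a cosection, and pull both back to an open substack $X'\subset X\times_{\fD}\fD'$. Then the virtual cycle of $X'$ is the flat pullback of that of $X$.
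\item \emph{Localization} \cite[Theorem 3.4]{CKL}. Let $\C^*$ act on a Deligne--Mumford stack with an equivariant perfect obstruction theory and an invariant cosection. Suppose that the virtual normal bundle $N^\vir$ of the fixed locus $F$ is a two-term complex of vector bundles. Then the virtual cycle is the pushforward of $[F]^\vir/e(N^\vir)$, in the localized equivariant Chow group of the degeneracy locus.
\end{itemize}

\subsection{Comparison maps}
\label{subsec:maps}

For $\gamma\in\frac1\kappa\Z_{\geq0}$, define $m_\gamma=-\gamma$ if $\theta=+$, and $m_\gamma=(\gamma+1)/d$ if $\theta=-$. A marking $q$ at which $L$ has multiplicity $m_\gamma$ modulo $\Z$ can be \emph{converted} into a basepoint of order $\gamma$. To do so, replace $L$ by $L(-m_\gamma\bar q)$, where $\bar q$ is pulled back from $|C|$, forget $q$ and its orbifold structure, and leave $s$ unchanged away from $q$.

A \emph{tail} is a connected unmarked subcurve of genus zero that meets the rest of $C$ in one node. It is \emph{short} if its degree is at most $1/\epsilon$. By \eqref{eq:range}, distinct maximal short tails are disjoint.

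Let $\xi$ be a prestable quasimap to $Z$ whose basepoints have order at most $1/\epsilon$. Its \emph{stabilization} is obtained by deleting each maximal short tail, converting the point of attachment into a basepoint whose order is the degree of the tail, and contracting rational components of degree zero with two special points. The result is $\epsilon$-stable. In families, this is the standard contraction of \cite[Section 3.2]{CFKZero} and \cite[Section 3.2]{CJR}: one twists $L$ by the divisors of short tails in the universal curve over $\fD_{g,n,\beta}$, so that $P$ becomes trivial on those tails, and descends.

The morphism $c\colon Z^\infty_{g,n,\beta}\to\Ze_{g,n,\beta}$ is stabilization. The morphism $b_{\bbeta}$ converts the last $k$ markings into basepoints of orders $\beta_1,\ldots,\beta_k\in(0,1/\epsilon]$ and stabilizes. Both contract only unmarked tails, so they preserve $\ev_i$ and $\psi_i$ at the markings that remain. For $k=1$ we write $b_\gamma$, and recording the image of the converted marking lifts $b_\gamma$ to a morphism $\bar b_\gamma$ with target $\cC_{n,\beta}$.

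On rational Chow groups, proper pushforward and the action of pulled-back first Chern classes depend only on the induced map of coarse spaces \cite{Vi}. Compatibilities among these morphisms may therefore be checked on $\C$-points.

\subsection{Adding a point}

A \emph{pair} $(\xi,y)$ consists of a prestable quasimap and a non-special point $y\in C$, such that all basepoints have order at most $1/\epsilon$ and $P^{\epsilon/\kappa}\otimes\omega_{\log}(y)$ is ample. The point $y$ does not count as a marking in the definitions of $U$, $V$, special points, or tails. A pair is \emph{heavy} if $y$ is not a basepoint, and \emph{light} if $y$ lies on no short tail; compare \cite{CFKBigI}.

A heavy pair is the same as an $\epsilon$-stable quasimap with an extra \emph{unit marking}, that is, a marking of multiplicity $m_0$. For $\theta=+$, marking $y$ changes neither $U$ nor $V$. For $\theta=-$, take the $d$th root $y'$ of the divisor $y$ and replace $L$ by $L(y')$. Then $P$ is unchanged, and the new $V$ pushes forward to the old one because $0\leq w_i-1<d$. In both cases the obstruction theories and the cosections \eqref{eq:cosection} agree.

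We denote the locus in $\Ze_{g,n+1,\beta}$ where the last marking is a unit marking by $\Ze_{g,n+\one,\beta}$. Stabilizing $\xi$ and recording the image of $y$ defines
\[
\tau\colon\Ze_{g,n+\one,\beta}\to\Ze_{g,n,\beta}\qquad\text{and}\qquad\bar\tau\colon\Ze_{g,n+\one,\beta}\to\cC_{n,\beta}.
\]
The morphism $\tau$ preserves the evaluation maps at the other markings. It contracts nothing unless the image of $y$ is a special point or a basepoint.

\begin{lemma}
\label{lem:light}
The stack of light pairs is the universal orbifold curve over $\Xe_{g,n,\beta}$, and its virtual cycle is the flat pullback of $[\Ze_{g,n,\beta}]^\vir$.
\end{lemma}

\begin{proof}
By \eqref{eq:range}, a light pair has $\xi$ stable unless $y$ lies on a rational component of degree zero with two special points. Contracting that component gives the usual identification with the universal curve (\cite[Section 9]{AV}, \cite[Section 8]{AGV}), which holds already for the stacks of curves with a line bundle. Under the contraction $\phi$, the bundles $L$ and $\omega_{\log}$ are pullbacks, $R\phi_*\O=\O$, and $R\phi_*\O(-\Sigma)=\O(-\Sigma)$. Hence the sections, obstruction theories, and cosections correspond, and flat pullback applies.
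\end{proof}

When $\epsilon=\infty$, every pair is both heavy and light.

\subsection{The $I$-function}

For $\gamma\in\frac1\kappa\Z_{>0}$, define $I_\gamma\in\Q[H]((z^{-1}))$ by
\begin{equation}
\label{eq:I}
I_\gamma=\frac{\prod_{j}\prod_{0<k\leq d_j\gamma}(-d_jH-kz)}{\prod_{i}\prod_{0<k\leq w_i\gamma}(w_iH+kz)}
\quad\text{or}\quad
I_\gamma=\frac{\prod_{i}\prod_{0<k<w_i(\gamma+1)/d}\left(-\frac{w_i}{d}H-kz\right)}{\prod_{0<k\leq\gamma}(H+kz)^N},
\end{equation}
for $\theta=+$ or $\theta=-$, respectively. In each product, $k$ is congruent modulo $\Z$ to its upper limit. Writing $[\,\cdot\,]_+$ for the part with nonnegative powers of $z$, set
\[
\mu^\epsilon_\gamma(z)=[zI_\gamma]_+,\qquad\nu^\epsilon_\gamma(z)=[I_\gamma]_+\qquad\text{for }0<\gamma\leq1/\epsilon,
\]
and set both to zero for other $\gamma$. Thus $\mu^\epsilon_\gamma(z)=\mu^\epsilon_\gamma(0)+z\nu^\epsilon_\gamma(z)$. These classes are placed in the sector of multiplicity $m_\gamma$. We abbreviate
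\[
\mu_{\gamma,i}=\ev_i^*\big(\mu^\epsilon_\gamma(-\psi_i)\big),\qquad\nu_{\gamma,i}=\ev_i^*\big(\nu^\epsilon_\gamma(-\psi_i)\big).
\]
Explicitly, one substitutes $H=H_i$ and $z=-\psi_i$ where $q_i$ has multiplicity $m_\gamma$, and takes zero elsewhere.

\begin{remark}
In \cite{CJR}, the $I$-function is defined by localization on the graph space. As in the appendix to that paper, we take its $q^\gamma$-coefficient to be $z$ times the inverse Euler class of the moving part of $R\pi_*(U\oplus V)$, on an orbifold line with all of its degree at one basepoint. The proof of Lemma~\ref{lem:contribution} shows that this is $zI_\gamma$. For $\theta=-$, the same expression appears in \cite[Section 2]{CR}. For $\theta=+$, it is the usual coefficient for $Y$ times $(-1)^{\gamma\sum d_j}$, a sign that comes from the fields $p_j$; compare \cite{CL}.
\end{remark}

\section{Statement of results}
\label{sec:statements}

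Fix $g$ and $\epsilon$. A \emph{system} is a collection of classes $\Omega_{n,\beta}\in A_*(\Ze_{g,n,\beta})$, one for each $(n,\beta)$ in the stable range.

\subsection{Wall-crossing for virtual cycles}

Consider the system
\[
R_{n,\beta}=\sum_{k\geq0}\ \sum_{\beta_0+\cdots+\beta_k=\beta}\frac1{k!}\,b_{\bbeta*}c_*\left(\prod_{i=1}^k\mu_{\beta_i,n+i}\cap[Z^\infty_{g,n+k,\beta_0}]^\vir\right).
\]
Only terms with $0<\beta_i\leq1/\epsilon$ for all $i\geq1$ occur. For these, $(n+k,\beta_0)$ is again in the stable range.

\begin{theorem}
\label{thm:main}
We have $[\Ze_{g,n,\beta}]^\vir=R_{n,\beta}$ throughout the stable range.
\end{theorem}

Theorem~\ref{thm:1} follows by the projection formula, since $b_{\bbeta}$ and $c$ commute with $\ev_1,\ldots,\ev_n$.

\subsection{The divisor equation}

\begin{definition}
A system $\Omega$ satisfies the \emph{corrected divisor equation} if, for every $(n,\beta)$ and every $\lambda\in\operatorname{Pic}(\cC_{n,\beta})\otimes\Q$ of constant degree $\ell$ on the fibers,
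\begin{multline}
\label{eq:div}
\tau_*\big((H_{n+1}+\bar\tau^*\lambda)\cap\Omega_{n+1,\beta}\big)=(\beta+\ell)\,\Omega_{n,\beta}\\
-\sum_{0<\gamma\leq\min(\beta,1/\epsilon)}b_{\gamma*}\Big(\big(\gamma\mu_{\gamma,n+1}+(H_{n+1}+\bar b_\gamma^*\lambda)\,\nu_{\gamma,n+1}\big)\cap\Omega_{n+1,\beta-\gamma}\Big).
\end{multline}
On the left, $\Omega_{n+1,\beta}$ is restricted to $\Ze_{g,n+\one,\beta}$.
\end{definition}

\begin{theorem}
\label{thm:div}
The system $[\Ze_{g,n,\beta}]^\vir$ satisfies \eqref{eq:div}.
\end{theorem}

This is proved in Section~\ref{sec:master}. The corresponding statement for the other side of the wall-crossing formula is a direct calculation.

\begin{lemma}
\label{lem:R}
The system $R_{n,\beta}$ satisfies \eqref{eq:div}.
\end{lemma}

\begin{proof}
Consider one term of $R_{n+1,\beta}$. Call the unit marking $y$, and number the $k$ markings to be converted $n+1,\ldots,n+k$. By Lemma~\ref{lem:light}, the term comes from the universal curve $\pi$ over $Z^\infty_{g,n+k,\beta_0}$, with the pulled-back virtual cycle. We have $\tau\circ b_{\bbeta}\circ c=b_{\bbeta}\circ c\circ\pi$, and $\bar\tau\circ b_{\bbeta}\circ c$ is the contraction of universal curves. So $H_y+\bar\tau^*\lambda$ pulls back to a class of degree $\beta_0+\ell$ on the fibers of $\pi$.

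Let $\sigma_i$ be the section of the coarse universal curve given by $q_{n+i}$. The usual comparison $\psi_{n+i}^a=\pi^*\psi_{n+i}^a+[\sigma_i]\,\pi^*\psi_{n+i}^{a-1}$, for $a\geq 1$, gives
\[
\mu_{\beta_i,n+i}=\pi^*\mu_{\beta_i,n+i}-[\sigma_i]\,\pi^*\nu_{\beta_i,n+i}.
\]
The $\sigma_i$ are disjoint, and $\beta_0=\beta-\sum_{i\geq1}\beta_i$. Pushing forward along $\pi$ therefore yields $[Z^\infty_{g,n+k,\beta_0}]^\vir$ capped with
\[
(\beta+\ell)\prod_{i=1}^k\mu_{\beta_i,n+i}-\sum_{i=1}^k\big(\beta_i\mu_{\beta_i,n+i}+(H_{n+i}+\sigma_i^*\lambda)\,\nu_{\beta_i,n+i}\big)\prod_{j\neq i}\mu_{\beta_j,n+j}.
\]
Apply $\frac1{k!}b_{\bbeta*}c_*$ and sum over all terms. The first product gives $(\beta+\ell)R_{n,\beta}$. In the sum, the $k$ values of $i$ contribute equally, so we may take $i=1$ with coefficient $1/(k-1)!$. Put $\gamma=\beta_1$ and factor $b_{\bbeta}=b_\gamma\circ b_{(\beta_2,\ldots,\beta_k)}$. The projection formula then gives the last line of \eqref{eq:div}.
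\end{proof}

\subsection{Uniqueness}

Let $Z^\circ_{g,n,\beta}\subset\Ze_{g,n,\beta}$ be the open substack of quasimaps without basepoints. The following is proved in Section~\ref{sec:proof}.

\begin{theorem}
\label{thm:unique}
Two systems that satisfy \eqref{eq:div} and agree on every $Z^\circ_{g,n,\beta}$ are equal.
\end{theorem}

\begin{lemma}
Theorems~\ref{thm:div} and~\ref{thm:unique} together yield Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The terms of $R_{n,\beta}$ with $k\geq1$ are supported on quasimaps with a basepoint. Over $Z^\circ_{g,n,\beta}$ the morphism $c$ is an isomorphism. It identifies the virtual cycles there, since $\epsilon$-stable quasimaps without basepoints form a common open substack of $\Xe_{g,n,\beta}$ and $X^\infty_{g,n,\beta}$. Thus the two systems agree on $Z^\circ_{g,n,\beta}$. Both satisfy \eqref{eq:div}, by Theorem~\ref{thm:div} and Lemma~\ref{lem:R}.
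\end{proof}

\section{Master space}
\label{sec:master}

\subsection{Definition of the master space}

Fix $(n,\beta)$. Following Zhou, let $\tX$ be the stack of triples $(\xi,y,v)$, where $(\xi,y)$ is a pair and $v\in\P(T_yC\oplus\C)=T_yC\cup\{\infty\}$, subject to two open conditions:
\begin{itemize}
\item[(H)] if $v=0$, the pair is heavy;
\item[(L)] if $v=\infty$, the pair is light.
\end{itemize}
Let $\tZ\subset\tX$ be the locus where $\xi$ is a quasimap to $Z$. The stack $\tX$ carries the obstruction theory $(R\pi_*(U\oplus V))^\vee$ relative to the smooth stack $\widetilde\fD$ of data $(C;q_1,\ldots,q_n;L;y,v)$, together with the cosection \eqref{eq:cosection}.

Ampleness bounds the number of components of $C$, so $\tX$ is of finite type. It also forces every short tail to be a chain of components of positive degree, with $y$ on the last one.

Suppose that a pair has infinitely many automorphisms. Then some rational component maps to a point of $\bP$ and contains at most two points that are special, basepoints, or $y$. Since basepoints have order at most $1/\epsilon$, ampleness forces $y$ to be a basepoint on this component, and \eqref{eq:range} forces the other point to be a node. In other words:
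\begin{equation}
\label{eq:tail}
\text{$y$ lies on an irreducible tail of degree $\gamma\in(0,1/\epsilon]$ and is a basepoint of order $\gamma$.}
\end{equation}
Such a pair is neither heavy nor light, so $v\neq0,\infty$, and $v$ rigidifies the tail. Hence $\tX$ is a Deligne--Mumford stack.

\begin{lemma}
\label{lem:proper}
The stack $\tZ$ is proper.
\end{lemma}

\begin{proof}
We show that a family over $\C((\varpi))$ has a unique limit, allowing finite base change throughout.

It suffices to extend the underlying quasimap $(|C|,P,u)$ together with $y$ and $v$. Indeed, $L$ is a root of $P$ or of $\omega_{\log}\otimes P^{-1}$. An orbifold structure with a representable root of a given line bundle extends uniquely, by the properness of twisted stable maps to the gerbe of roots \cite[Theorem 1.4.1]{AV}; see also \cite{AJ}. When $\theta=+$, the sections $x_i$ extend because their powers $u_i$ do.

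Cut the generic fiber at its nodes. The pieces not containing $y$ are stable quasimaps to $\bP$, so they have unique limits \cite[Theorem 7.1.6]{CFKM}, and limits of the pieces glue. It remains to treat the smooth piece containing $y$. Its genus, number of special points, and degree are
\begin{enumerate}
\item[(a)] in the stable range, or
\item[(b)] $(0,1,\gamma)$ with $0<\gamma\leq1/\epsilon$, in which case the piece is a short tail, or
\item[(c)] $(0,2,0)$.
\end{enumerate}
In case (c) the curve is rigid, and the data are a point of $\bP\times\P^1$, which has a unique limit.

In case (a), the piece has a unique limit $C^0$ as a light pair, because the universal curve is proper. Any limit in the master space contracts to $C^0$. It is therefore obtained by inserting a chain $E_1,\ldots,E_k$, with $k\geq0$, at the point $y$ of the special fiber, so that $y$ lands on $E_k$. Let $t$ be a local equation of $y$ in $C^0$, and put $a_0=0$. In case (b), choose a coordinate $t$ with $y$ at $0$ and the special point at $\infty$, and put $a_0=-\infty$. Any limit is then a chain $E_1,\ldots,E_k$, with $k\geq1$, running from the special point to $y$. In both cases, such models correspond to sequences of rational numbers $a_1<\cdots<a_k$ greater than $a_0$, the coordinate on $E_i$ being $t/\varpi^{a_i}$.

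Write $u_j=\sum_lc_{jl}t^l$, using a local frame of $P$ on $C^0$ in case (a), and as a polynomial in case (b). Consider the Newton polygon
\[
\varphi(a)=\min_{j,l}\big(\val(c_{jl})+la\big),\qquad a\geq a_0.
\]
This function is concave and piecewise linear, with nonnegative integer slopes. The quasimap extends to the model with no basepoint at a special point exactly when one monomial dominates on each annulus, that is, when $\varphi$ is linear on each interval $(a_{i-1},a_i)$. The extension is then unique, and along $E_i$ it is given by $\varpi^{-\varphi(a_i)}u$. Thus $P$ has degree $\varphi'(a_i-)-\varphi'(a_i+)$ on $E_i$ for $i<k$, it has degree $\varphi'(a_k-)$ on $E_k$, and $u$ vanishes to order $\varphi'(a_k+)$ at $y$.

The chain has total degree at most $1/\epsilon$, so its basepoints are allowed. In case (a), the component to which it is attached remains stable, since it loses degree at most $1/\epsilon$ and gains a node. Put
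\[
a_*=\inf\{a\geq a_0:\varphi'(a+)=0\},\qquad a_v=\val(v/\partial_t),
\]
allowing infinite values. The limit of $v$ is $0$ if $a_k<a_v$, is $\infty$ if $a_k>a_v$, and is neither if $a_k=a_v$. The remaining conditions now read as follows.
\begin{itemize}
\item The limit is a pair: $a_1,\ldots,a_{k-1}$ are exactly the corners of $\varphi$ in $(a_0,a_k)$, and $a_k\leq a_*$.
\item Condition (H): $a_k\geq\min(a_*,a_v)$.
\item Condition (L): $k=0$ or $a_k\leq a_v$.
\end{itemize}
They have exactly one solution, determined by $a_k=\max(a_0,\min(a_*,a_v))$. This number is less than $+\infty$ by (H) on the generic fiber. In case (b), it exceeds $-\infty$ by (L) on the generic fiber and because $\gamma>0$.
\end{proof}

\subsection{$\C^*$-action and fixed loci}

Let $\C^*$ act on $\tX$ by scaling $v$ with weight $\pm1$. We choose the sign so that $v$ is an invariant section of $T_yC\otimes\C_{(-z)}$ where it is finite, $\C_{(-z)}$ being the trivial line bundle with equivariant class $-z$. The obstruction theory and cosection do not involve $v$, so they are equivariant.

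The locus $v=0$ is fixed and is the stack of heavy pairs. The locus $v=\infty$ is fixed and is the stack of light pairs. Each is the preimage of a smooth fixed divisor in $\widetilde\fD$, along which the relative obstruction theory has weight zero. They therefore carry their usual virtual cycles, and their virtual normal bundles are line bundles, of classes $-z-\psi_y$ and $z+\psi_y$, respectively.

At any other fixed point, the pair $(\xi,y)$ has infinitely many automorphisms, so it satisfies \eqref{eq:tail} for some $\gamma$. Let $FX_\gamma$ be the corresponding part of the fixed substack. On it we write $C=C'\cup_qE$, where $E$ is the tail. Since $L|_E$ has degree $-m_\gamma$, the multiplicity of $L|_{C'}$ at $q$ is $m_\gamma$. The isotropy group at $q$ has order $r$, the order of $m_\gamma$ in $\Q/\Z$.

\subsection{Localization contributions}

\begin{lemma}
\label{lem:contribution}
Restriction to $C'$, with $q_{n+1}=q$, makes $FX_\gamma$ an \'etale gerbe of degree $1/r$ over the part of $\Xe_{g,n+1,\beta-\gamma}$ where the last multiplicity is $m_\gamma$. Its virtual cycle is the pullback of $[\Ze_{g,n+1,\beta-\gamma}]^\vir$. Moreover, on $FX_\gamma$,
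\[
\frac1{e(N^\vir)}=\frac{r\,I_\gamma(H_{n+1},z)}{-z-\psi_{n+1}},\qquad\frac{c_1(P|_y)}{\kappa}=H_{n+1}+\gamma z.
\]
\end{lemma}

\begin{proof}
Let $\fE\subset\widetilde\fD$ be the locally closed smooth divisor on which $y$ lies on an irreducible tail $E$ of degree $\gamma$ and $v\neq0,\infty$. There is a unique coordinate $t$ on $|E|$ with $y$ at $0$, $q$ at $\infty$, and $v=\partial_t$. Also, $L|_E$ is determined by $L|_q$. So the only datum beyond $(C',L|_{C'})$ is the gluing of the two gerbes at $q$. This makes $\fE$ an \'etale gerbe of degree $1/r$ over the corresponding part of $\fD_{g,n+1,\beta-\gamma}$.

Over $\fE$, scaling $v$ is undone by scaling $t$. After passing to the $r$-fold cover of $\C^*$, this lifts to an action on $(C,L)$ that is trivial over $C'$. The tangent lines of $|E|$ at $y$ and $q$ have classes $z$ and $-z$. The normal bundle of $\fE$ smooths the node, so it has class $(-z-\psi_{n+1})/r$. As this weight is nonzero, $FX_\gamma$ lies scheme-theoretically over $\fE$, and there it parameterizes the invariant sections $s$.

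The bundles attached to the $(n+1)$-pointed curve $C'$ are $U'=U|_{C'}$ and $V'=V|_{C'}(-q)$. They fit into exact sequences
\begin{equation}
\label{eq:seq}
0\to U|_E(-q)\to U\to U'\to0,\qquad0\to V'\to V\to V|_E\to0.
\end{equation}
Let $Q$ be a line bundle of degree $a$ on $E$ whose fiber at $q$ has weight zero and class $h$. Computing with monomials in $t$, we find:
\begin{itemize}
\item if $a>0$, then $Q(-q)$ has only $H^0$, with Chern roots $h+kz$ for $0<k\leq a$ and $k-a\in\Z$;
\item if $a<0$, then $Q$ has only $H^1$, with Chern roots $h-kz$ for $0<k<-a$ and $k+a\in\Z$.
\end{itemize}
The fiber $Q|_y$ has class $h+az$, which gives the formula for $P|_y$. With $H=H_{n+1}$, the summands of $U|_E$ and $V|_E$ have the following values of $(a,h)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & U|_E & V|_E\\ \hline
\theta=+ & (w_i\gamma,\ w_iH) & (-d_j\gamma-1,\ -d_jH)\\
\theta=- & (\gamma,\ H) & \left(-\frac{w_i}{d}(\gamma+1),\ -\frac{w_i}{d}H\right)
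\end{array}
\]
All the resulting weights are nonzero. By \eqref{eq:seq}, the moving part of $R\pi_*(U\oplus V)$ is thus $H^0(U|_E(-q))\oplus H^1(V|_E)[-1]$, whose inverse Euler class is \eqref{eq:I}. Together with the normal bundle of $\fE$, this exhibits $N^\vir$ as a two-term complex of vector bundles with the stated Euler class.

The fixed part of $R\pi_*(U\oplus V)$ is $R\pi_*(U'\oplus V')$, compatibly with base change. On $H^0$, this identifies invariant sections on $C$ with sections on $C'$. Hence $FX_\gamma=\Xe_{g,n+1,\beta-\gamma}\times_{\fD_{g,n+1,\beta-\gamma}}\fE$, with the pulled-back obstruction theory. The Serre dual of the identification on $H^1$ is restriction to $C'$, which takes $dW(s)$ to $dW(s|_{C'})$. So the cosections agree too, and flat pullback applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Stabilizing $\xi$ and recording the image of $y$ defines an invariant morphism $\rho\colon\tZ\to\cC_{n,\beta}$, which is proper by Lemma~\ref{lem:proper}. The pushforward of the equivariant class
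\[
\big(c_1(P|_y)/\kappa+\rho^*\lambda\big)\cap[\tZ]^\vir
\]
to $\Ze_{g,n,\beta}$ is a polynomial in $z$. So the coefficients of $z^{-1}$ in its localization contributions add up to zero.

The locus $v=0$ contributes the negative of the left-hand side of \eqref{eq:div}. By Lemma~\ref{lem:light}, the locus $v=\infty$ contributes $(\beta+\ell)[\Ze_{g,n,\beta}]^\vir$. On $FX_\gamma\cap\tZ$, the morphism $\rho$ is restriction to $C'$ followed by $\bar b_\gamma$. The factors $r$ and $1/r$ in Lemma~\ref{lem:contribution} cancel, so this locus contributes $b_{\gamma*}$ of the coefficient of $z^{-1}$ in
\[
-\frac{(H_{n+1}+\gamma z+\bar b_\gamma^*\lambda)\,I_\gamma(H_{n+1},z)}{z+\psi_{n+1}}\cap[\Ze_{g,n+1,\beta-\gamma}]^\vir,
\]
taken where the last multiplicity is $m_\gamma$. For any Laurent series $f$ in $z^{-1}$, the coefficient of $z^{-1}$ in $f(z)/(z+\psi)$ is $[f]_+(-\psi)$. These contributions thus form the last line of \eqref{eq:div}.
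\end{proof}

\section{Proof of Theorem~\ref{thm:unique}}
\label{sec:proof}

Let $D$ be the difference of the two systems. By induction on $\beta\in\frac1\kappa\Z_{\geq0}$, assume that $D$ vanishes in all degrees less than $\beta$. Write $D_n=D_{n,\beta}$ and $B=\kappa\beta=\deg P$. The correction terms in \eqref{eq:div} then vanish. Taking $\lambda=c_1(\Lambda)/\kappa$, we obtain
\begin{equation}
\label{eq:hom}
\tau_*\big(c_1(P|_{q_{n+1}}\otimes\bar\tau^*\Lambda)\cap D_{n+1}\big)=(B+\deg\Lambda)\,D_n
\end{equation}
for every line bundle $\Lambda$ on $\cC_{n,\beta}$ of constant degree on the fibers.

Define the \emph{defect} of a quasimap to be the length of the zero scheme of $u$. It is upper semicontinuous, with values in $\{0,\ldots,B\}$. A quasimap of defect $k$ determines a morphism $f\colon|C|\to\bP$ of degree $B-k$. We prove the following by induction on $k$:
\[
\text{for every $n$, the class $D_n$ vanishes on the open locus of defect at most $k$.}
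\]
The case $k=0$ is the hypothesis of the theorem, and the case $k=B$ is its conclusion. So let $1\leq k\leq B$, assume the statement for $k-1$, and fix $n$.

\subsection*{Step 1: Support}

Let $Z_\emptyset\subset\Ze_{g,n,\beta}$ be the locus of defect at most $k$. For a finite ordered set $A$, let $Z_A$ be the preimage of $Z_\emptyset$ in the moduli space with additional unit markings $y_a$ for $a\in A$. Let $D_A$ be the restriction of $D_{n+|A|}$ to $Z_A$. Write $\bar y_a\colon Z_A\to\cC_{n,\beta}$ for the image of $y_a$ after all additional markings are forgotten.

Forgetting markings raises the defect by the degree of $f$ on the contracted components. So the defect is at most $k$ on $Z_A$, and the locus $K_A\subset Z_A$ of defect exactly $k$ is closed. Give it the reduced structure. By the inductive hypothesis and excision, $D_A$ is pushed forward from $K_A$. Furthermore, $K_A$ maps to $K_\emptyset$, and at points of $K_A$ the map $f$ is constant on all contracted components.

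Over the reduced stack $K_\emptyset$, the zero scheme of $u$ has constant length. It is therefore flat, and so it is a relative Cartier divisor. Dividing $u$ by it defines $f$ on the whole universal curve over $K_\emptyset$. By the previous paragraph, evaluation at $y_a$ equals $f\circ\bar y_a$ on $K_A$. Hence
\begin{equation}
\label{eq:ev}
P|_{y_a}\cong\bar y_a^*f^*\O_{\bP}(1)\qquad\text{on }K_A.
\end{equation}

\subsection*{Step 2: Hyperplanes}

For a hyperplane $\Pi\subset\bP$, consider the locus in $K_\emptyset$ over which $f^{-1}(\Pi)$ consists of $B-k$ reduced points, none of them special or a basepoint. This locus is open, and by Bertini's theorem such loci cover $K_\emptyset$. Choose hyperplanes $\Pi_1,\ldots,\Pi_m$ whose loci $O_1,\ldots,O_m$ already cover it. Over $O_j$, the divisor $S_j=f^{-1}(\Pi_j)$ is finite and \'etale of degree $B-k$.

\subsection*{Step 3: A product of Chern classes}

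Take $A=\{1,\ldots,m\}\times\{1,\ldots,B\}$, ordered lexicographically, so that there is a block of $B$ markings for each hyperplane. For $a=(j,i)$, forget all additional markings except $y_{j,1},\ldots,y_{j,i-1}$, and on the resulting coarse curve put
\[
\Lambda_a=\O(-y_{j,1}-\cdots-y_{j,i-1}).
\]
Let $\cN_a$ be the line bundle on $Z_A$ obtained by tensoring $P|_{y_a}$ with the fiber of $\Lambda_a$ at the image of $y_a$. Set
\[
\eta_j=\prod_{i=1}^Bc_1(\cN_{j,i}).
\]

The bundle $\cN_a$ is pulled back from the space in which the markings after $y_a$ are forgotten. There it has the form appearing in \eqref{eq:hom}, where $\Lambda$ is a pullback of $\Lambda_a$ and has degree $1-i$. Forgetting the markings one at a time, starting from the last, we see that
\begin{equation}
\label{eq:push}
\eta_1\cdots\eta_m\cap D_A\quad\text{pushes forward to}\quad(B!)^m\,D_\emptyset.
\end{equation}

\subsection*{Step 4: Vanishing}

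Let $G\subset K_A$ be a reduced closed substack, and let $G_0$ be its open part over $O_j$. We claim that $\eta_j$ acts as zero on $A_*(G_0)$.

For $1\leq i\leq B$, let $G_i\subset G_0$ be the reduced locus where $\bar y_{j,1},\ldots,\bar y_{j,i}$ are distinct points of $S_j$. It is closed, since $S_j$ is finite and \'etale over $O_j$. On $G_{i-1}$, the points $\bar y_{j,1},\ldots,\bar y_{j,i-1}$ are distinct, and none is special or a basepoint. So forgetting these markings contracts nothing, and the curve that carries $\Lambda_{j,i}$ is the pullback of $\cC_{n,\beta}$. By \eqref{eq:ev},
\[
\cN_{j,i}\cong\bar y_{j,i}^*\,\O(S_j-\bar y_{j,1}-\cdots-\bar y_{j,i-1})\qquad\text{on }G_{i-1}.
\]
The divisor on the right is effective, and its canonical section trivializes $\cN_{j,i}$ outside $G_i$. Therefore $c_1(\cN_{j,i})$ maps $A_*(G_{i-1})$ into the image of $A_*(G_i)$. But $G_B$ is empty, because the fibers of $S_j$ have only $B-k<B$ points. This proves the claim.

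By excision, $\eta_j$ takes a class supported on $G$ to a class supported on the part of $G$ that does not lie over $O_j$. Start from $D_A$, which is supported on $K_A$, and apply $\eta_1,\ldots,\eta_m$ in turn. Since the $O_j$ cover $K_\emptyset$, the result has empty support. Thus $\eta_1\cdots\eta_m\cap D_A=0$, and \eqref{eq:push} gives $D_\emptyset=0$.

This completes the induction. Theorem~\ref{thm:unique} follows, and with it Theorems~\ref{thm:main} and~\ref{thm:1}. \qed

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber, and A.~Vistoli. Gromov--Witten theory of Deligne--Mumford stacks. \emph{Amer. J. Math.}, 130:1337--1398, 2008.

\bibitem{AJ} D.~Abramovich and T.~Jarvis. Moduli of twisted spin curves. \emph{Proc. Amer. Math. Soc.}, 131:685--699, 2003.

\bibitem{AV} D.~Abramovich and A.~Vistoli. Compactifying the space of stable maps. \emph{J. Amer. Math. Soc.}, 15:27--75, 2002.

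\bibitem{CKL} H.-L.~Chang, Y.-H.~Kiem, and J.~Li. Torus localization and wall crossing for cosection localized virtual cycles. \emph{Adv. Math.}, 308:964--986, 2017. Numbering as in arXiv:1502.00078.

\bibitem{CL} H.-L.~Chang and J.~Li. Gromov--Witten invariants of stable maps with fields. \emph{Int. Math. Res. Not.}, (18):4163--4217, 2012.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim. Orbifold quasimap theory. \emph{Math. Ann.}, 363:777--816, 2015.

\bibitem{CM} K.~Cieliebak and K.~Mohnke. Symplectic hypersurfaces and transversality in Gromov--Witten theory. \emph{J. Symplectic Geom.}, 5:281--356, 2007.

\bibitem{CFKZero} I.~Ciocan-Fontanine and B.~Kim. Wall-crossing in genus zero quasimap theory and mirror maps. \emph{Algebr. Geom.}, 1:400--448, 2014.

\bibitem{CFKBigI} I.~Ciocan-Fontanine and B.~Kim. Big $I$-functions. In \emph{Development of moduli theory, Kyoto 2013}, Adv. Stud. Pure Math. 69, 2016.

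\bibitem{CFKMirror} I.~Ciocan-Fontanine and B.~Kim. Quasimap wall-crossings and mirror symmetry. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 131:201--260, 2020.

\bibitem{CFKM} I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik. Stable quasimaps to GIT quotients. \emph{J. Geom. Phys.}, 75:17--47, 2014.

\bibitem{CJRQ} E.~Clader, F.~Janda, and Y.~Ruan. Higher-genus quasimap wall-crossing via localization. arXiv:1702.03427.

\bibitem{CJR} E.~Clader, F.~Janda, and Y.~Ruan. Higher-genus wall-crossing in the gauged linear sigma model. With an appendix by Y.~Zhou. \emph{Duke Math. J.}, 170, 2021. Numbering as in arXiv:1706.05038.

\bibitem{CR} E.~Clader and D.~Ross. Wall-crossing in genus-zero hybrid theory. arXiv:1806.08442.

\bibitem{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan. A mathematical theory of the gauged linear sigma model. \emph{Geom. Topol.}, 22:235--303, 2018.

\bibitem{FP} W.~Fulton and R.~Pandharipande. Notes on stable maps and quantum cohomology. In \emph{Algebraic geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, 1997.

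\bibitem{GZZ} S.~Guo, Q.~Zhang, and Y.~Zhou. Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections. arXiv:2608.29870.

\bibitem{KL} Y.-H.~Kiem and J.~Li. Localizing virtual cycles by cosections. \emph{J. Amer. Math. Soc.}, 26:1025--1050, 2013.

\bibitem{St} S.~Stephens. Strictly semistable quasimaps on the wall. arXiv:2606.13783.

\bibitem{Vi} A.~Vistoli. Intersection theory on algebraic stacks and on their moduli spaces. \emph{Invent. Math.}, 97:613--670, 1989.

\bibitem{ZLG} Y.~Zhou. Higher-genus wall-crossing in Landau--Ginzburg theory. \emph{Adv. Math.}, 361, 2020. arXiv:1706.05109.

\bibitem{ZGIT} Y.~Zhou. Quasimap wall-crossing for GIT quotients. \emph{Invent. Math.}, 227:581--660, 2022.

\end{thebibliography}

\end{document}
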